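\documentclass[12pt]{amsart}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Pointwise multipliers of Orlicz function spaces]{A short proof of the
formula for pointwise multipliers of Orlicz function spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Le\'snik and Tomaszewski proved that, over a nonatomic measure, the pointwise
multipliers between two Orlicz spaces form the Orlicz space generated by a
generalized Young conjugate. We derive this theorem, for arbitrary Young
functions, from one computation with finite sums. The argument needs no
truncation, no induction and no division into cases, and it gives the best
universal constants in the equivalence of norms.
\end{abstract}

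\maketitle

\section{Introduction}

A function $y$ is a pointwise multiplier from $L^{\varphi_1}$ to $L^{\varphi}$
if multiplication by $y$ maps the first of these Orlicz spaces into the second.
The study of the space $M(L^{\varphi_1},L^{\varphi})$ of such functions goes
back to Shragin \cite{Sh57}, Ando \cite{An60}, O'Neil \cite{ON65} and
Zabreiko--Rutickii \cite{ZR67}. Maligranda and Nakai \cite{MN10} identified it
with $L^{\varphi_2}$ whenever
\begin{equation}\label{inv}
\varphi_1^{-1}\varphi_2^{-1}\approx\varphi^{-1},
\end{equation}
but a Young function $\varphi_2$ with this property need not exist
\cite[Example 7.8]{KLM13}. The general answer, for a nonatomic measure, is
\begin{equation}\label{formula}
M(L^{\varphi_1},L^{\varphi})=L^{\varphi\ominus\varphi_1},\qquad
\varphi\ominus\varphi_1(u)=\sup_{s}\{\varphi(su)-\varphi_1(s)\}.
\end{equation}
It was proved by Le\'snik and Tomaszewski \cite[Theorem 1]{LT17}, after Djakov
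and Ramanujan \cite{DR00} had obtained the analogue for sequence spaces. An
earlier argument of Maurey \cite{Ma74} for N-functions is discussed in
\cite{LT17}, where a gap in it is pointed out.

The difficult inclusion in \eqref{formula} is ``$\subset$''. In \cite{LT17},
following \cite{DR00}, a simple multiplier $y$ is tested on a function $x$
whose values attain the supremum in \eqref{formula}, and most of the work goes
into showing that $x$ lies in the unit ball of $L^{\varphi_1}$. The supremum is
truncated, the measure space is partitioned into small sets, and the modular of
$x$ is estimated by induction along the partition. There are four cases,
according to which of $\varphi,\varphi_1$ take the value $\infty$, and two of
them need separate lemmas. The extension to Musielak--Orlicz spaces in
\cite{LT21} retains the truncation and the induction. The ideas of these papers
are also the starting point of the extension to Calder\'on--Lozanovski\u{\i}
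spaces by Kiwerski and Tomaszewski \cite{KT24}.

We show that the test function does not have to be estimated at all. Take
\emph{any} step function $x$ of finite modular $I_{\varphi_1}(x)$, constant on
the steps of $y$, and keep only the fraction $\theta=1/(1+I_{\varphi_1}(x))$ of
each step. This multiplies both $I_{\varphi_1}(x)$ and $I_\varphi(xy)$ by
exactly $\theta$, and it puts the test function in the unit ball. For
$\|y\|_M<1$ we get $I_\varphi(xy)-I_{\varphi_1}(x)\le1$, and only then do we
take the supremum over the values of $x$. In particular, it does not matter
whether this supremum is attained, or even whether it is known to be finite.

The ingredients have classical models. Testing on step functions comes from
\cite{DR00,LT17}. In the duality theory of Orlicz spaces, where $\varphi(u)=u$,
a test function is normalized by dividing its values by its modular
\cite[\S 9]{KR61}; we shrink its support instead. Cutting a function into
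pieces of small modular is a standard device behind Krasnosel'skii's growth
condition for superposition operators (see \cite{AZ90}). A growth condition of
that type for multipliers, $\varphi(s|y(t)|)\le\varphi_1(Cs)+g(t)$ with
$g\in L^1$, is stated in \cite[Theorem 2.4(b)]{Es13}. None of these results is
used below.

Formula \eqref{formula} is proved in Theorem \ref{main}, in the full generality
of \cite{LT17} and with optimal constants. The last section recalls its
application to factorization.

\section{Notation and preliminaries}

Throughout, $(\Omega,\Sigma,\mu)$ is a complete, $\sigma$-finite, nonatomic
measure space with $0<\mu(\Omega)\le\infty$, and $L^0$ is the space of classes
of real measurable functions on it. A \emph{simple function} is an element of
$L^0$ that takes finitely many values and vanishes off a set of finite measure.
Nonatomicity enters only through Sierpi\'nski's theorem \cite{Si22}: if
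$\mu(B)<\infty$ and $0\le\theta\le1$, then some measurable $A\subset B$ has
$\mu(A)=\theta\mu(B)$.

A \emph{Young function} is a convex, non-decreasing function
$\varphi\colon[0,\infty)\to[0,\infty]$ with $\varphi(0)=0$ and
$\varphi\not\equiv0$. We write $b_\varphi=\sup\{u\ge0:\varphi(u)<\infty\}$. Any
value $0\le b_\varphi\le\infty$ is allowed, and continuity at $b_\varphi$ is
not assumed. The \emph{modular} and the \emph{Luxemburg--Nakano norm} are
\[
I_\varphi(x)=\int_\Omega\varphi(|x|)\,d\mu,\qquad
\|x\|_\varphi=\inf\{\lambda>0:I_\varphi(x/\lambda)\le1\},
\]
and the \emph{Orlicz space} $L^\varphi=\{x\in L^0:\|x\|_\varphi<\infty\}$ is a
Banach lattice (see \cite{Ma89}). Directly from the definition,
\begin{equation}\label{nm}
\|x\|_\varphi<1\ \Longrightarrow\ I_\varphi(x)\le1\ \Longrightarrow\
\|x\|_\varphi\le1.
\end{equation}

For Young functions $\varphi,\varphi_1$ we put
\begin{gather*}
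M(L^{\varphi_1},L^\varphi)=\{y\in L^0: xy\in L^\varphi\text{ for all }
x\in L^{\varphi_1}\},\\
\|y\|_M=\sup\{\|xy\|_\varphi:\|x\|_{\varphi_1}\le1\}.
\end{gather*}
Every multiplier has $\|y\|_M<\infty$, for the usual reason: if
$\|x_n\|_{\varphi_1}\le1$ and $\|x_ny\|_\varphi\ge4^n$, then
$x=\sum_n2^{-n}|x_n|$ belongs to $L^{\varphi_1}$, while
$\|xy\|_\varphi\ge2^n$ for all $n$.

Finally, let $D=\{s\ge0:\varphi_1(s)<\infty\}$. As in \cite{LT17}, the
supremum in \eqref{formula} runs over $D$, and we abbreviate
\[
\psi(u)=\varphi\ominus\varphi_1(u)=\sup_{s\in D}\{\varphi(su)-\varphi_1(s)\}.
\]
The function $\psi$ is convex and non-decreasing, being a supremum of such
functions, and $\psi(0)=0$. By definition it satisfies the generalized Young
inequality
\begin{equation}\label{young}
\varphi(su)\le\varphi_1(s)+\psi(u)\qquad(s,u\ge0).
\end{equation}
If $b_{\varphi_1}>0$, then $\psi\not\equiv0$, so $\psi$ is a Young function. If
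$b_{\varphi_1}=0$, then $L^{\varphi_1}=\{0\}$ and $\psi\equiv0$. Section
\ref{sec:mult} remains valid in that case too, both sides of \eqref{formula}
being $L^0$ with the zero seminorm.

\section{Multipliers of Orlicz function spaces}\label{sec:mult}

\begin{lemma}\label{key}
Let $y\in M(L^{\varphi_1},L^\varphi)$ and $\|y\|_M<1$. Then $I_\psi(z)\le1$ for
every simple function $z$ with $0\le z\le|y|$.
\end{lemma}

\begin{proof}
Write $z=\sum_{k=1}^nu_k\chi_{B_k}$, where the sets $B_k$ are disjoint and
$0<\mu(B_k)<\infty$. Fix arbitrary $s_1,\dots,s_n\in D$ and put
\[
S=\sum_{k=1}^n\varphi_1(s_k)\mu(B_k)<\infty.
\]
Choose $A_k\subset B_k$ with $\mu(A_k)=\mu(B_k)/(1+S)$, and let
$x=\sum_{k=1}^ns_k\chi_{A_k}$. Then $I_{\varphi_1}(x)=S/(1+S)\le1$. Hence
$\|xy\|_\varphi\le\|y\|_M<1$, and \eqref{nm} gives
\[
\frac1{1+S}\sum_{k=1}^n\varphi(s_ku_k)\mu(B_k)=I_\varphi(xz)\le
I_\varphi(xy)\le1.
\]
Multiplying by $1+S$ and subtracting $S$, we obtain
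\[
\sum_{k=1}^n\bigl(\varphi(s_ku_k)-\varphi_1(s_k)\bigr)\mu(B_k)\le1.
\]
The numbers $s_k$ range over $D$ independently of each other, so the supremum
of the left-hand side is $\sum_{k=1}^n\psi(u_k)\mu(B_k)=I_\psi(z)$.
\end{proof}

\begin{theorem}\label{main}
For any Young functions $\varphi,\varphi_1$ we have
$M(L^{\varphi_1},L^\varphi)=L^{\varphi\ominus\varphi_1}$, and every $y$ in this
space satisfies
\begin{equation}\label{norms}
\|y\|_{\varphi\ominus\varphi_1}\le\|y\|_M\le2\|y\|_{\varphi\ominus\varphi_1}.
\end{equation}
\end{theorem}

\begin{proof}
The inclusion $L^\psi\subset M(L^{\varphi_1},L^\varphi)$ is classical. If
$\|x\|_{\varphi_1}<1$ and $\|y\|_\psi<1$, then convexity, \eqref{young} and
\eqref{nm} give
\[
I_\varphi(xy/2)\le\tfrac12I_\varphi(xy)\le
\tfrac12\bigl(I_{\varphi_1}(x)+I_\psi(y)\bigr)\le1.
\]
By homogeneity, $\|xy\|_\varphi\le2\|x\|_{\varphi_1}\|y\|_\psi$ for all
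$x\in L^{\varphi_1}$ and $y\in L^\psi$.

Conversely, let $y$ be a multiplier with $\|y\|_M<1$. By $\sigma$-finiteness
there are simple functions $0\le z_n\uparrow|y|$. If $0<c<1$, then at almost
every point $c|y|\le z_n$ for all large $n$, so
$\psi(c|y|)\le\lim_n\psi(z_n)$. Monotone convergence and Lemma \ref{key} yield
\[
I_\psi(cy)\le\lim_{n\to\infty}I_\psi(z_n)\le1.
\]
Letting $c\to1$ we get $\|y\|_\psi\le1$. By homogeneity,
$\|y\|_\psi\le\|y\|_M<\infty$ for every multiplier $y$.
\end{proof}

\begin{remark}
Neither constant in \eqref{norms} can be improved. If
$\varphi(u)=\varphi_1(u)=u$, then $\psi=0$ on $[0,1]$ and $\psi=\infty$ on
$(1,\infty)$, so $\|y\|_M=\|y\|_{L^\infty}=\|y\|_\psi$. If $\varphi(u)=u$ and
$\varphi_1(u)=u^2$, then $\psi(u)=u^2/4$, so
$\|y\|_M=\|y\|_{L^2}=2\|y\|_\psi$. The proof in \cite{LT17} gives
$\|y\|_M\le4\|y\|_\psi$ and $\|y\|_\psi\le C\|y\|_M$, where $C=2$ for
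finite-valued Young functions and $C$ depends on $\varphi,\varphi_1$ when
$b_{\varphi_1}<\infty$.
\end{remark}

\begin{remark}
The two lemmas that precede the main theorem in Section 3 of \cite{LT17} are
now consequences of it. Suppose that $b_\varphi<\infty$ and $b_{\varphi_1}>0$.
For $u>b_\varphi/b_{\varphi_1}$ there is $s\in D$ with $su>b_\varphi$, whence
$\psi(u)=\infty$. Thus $M(L^{\varphi_1},L^\varphi)\subset L^\infty$, and this
space is $\{0\}$ when $b_{\varphi_1}=\infty$.
\end{remark}

\section{Factorization}

For completeness we record the application made in \cite{LT17}. Its deduction
from Theorem \ref{main} is due to Le\'snik and Tomaszewski. Write
$X\odot Y=\{xy:x\in X,\ y\in Y\}$ and
$\varphi^{-1}(v)=\inf\{u\ge0:\varphi(u)>v\}$. We understand \eqref{inv} to mean
that, for some $C\ge1$,
\[
C^{-1}\varphi^{-1}(v)\le\varphi_1^{-1}(v)\varphi_2^{-1}(v)\le C\varphi^{-1}(v)
\]
for all $v>0$ if $\mu(\Omega)=\infty$, and for all sufficiently large $v$ if
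$\mu(\Omega)<\infty$.

Kolwicz, Le\'snik and Maligranda \cite[Corollary 6]{KLM14} proved that, for
Young functions with $b_\varphi,b_{\varphi_1},b_{\varphi_2}>0$, the equality
$L^{\varphi_1}\odot L^{\varphi_2}=L^\varphi$ is equivalent to \eqref{inv}.
Their Young functions are left-continuous. This is no restriction, since
changing $\varphi(b_\varphi)$ to the left limit affects neither $L^\varphi$ nor
$\varphi^{-1}$.

\begin{theorem}[{\cite[Theorem 2]{LT17}}]
Let $\varphi,\varphi_1$ be Young functions with $b_\varphi,b_{\varphi_1}>0$.
Then $L^{\varphi_1}\odot M(L^{\varphi_1},L^\varphi)=L^\varphi$ if and only if
\eqref{inv} holds with $\varphi_2=\varphi\ominus\varphi_1$.
\end{theorem}

\begin{proof}
By Theorem \ref{main}, the product in question is $L^{\varphi_1}\odot L^\psi$.
If $b_\psi>0$, apply the result just quoted with $\varphi_2=\psi$. If
$b_\psi=0$, then $L^\psi=\{0\}$ and $\psi^{-1}\equiv0$, so both conditions
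fail.
\end{proof}

\end{document}
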